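\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coh}{\mathsf{D^b_{coh}}}
\newcommand{\Perf}{\mathsf{D_{perf}}}
\newcommand{\QCoh}{\mathsf{D_{qcoh}}}
\newcommand{\Sing}{\mathsf{D_{sg}}}
\newcommand{\dgCat}{\on{dgCat}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\coFib}{\on{coFib}}
\newcommand{\Van}{\on{Van}}
\newcommand{\RG}{\mathrm{R}\Gamma}
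\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\ccL}{\mathcal{L}}
\newcommand{\ccN}{\mathcal{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ffV}{\mathfrak{V}}
\newcommand{\ffK}{\mathfrak{K}}
\newcommand{\Mv}{\mathcal{M}^{\vee}}
\newcommand{\rl}{\mathrm{r}^{\ell}}
\newcommand{\Kl}{\mathbf{K}_{\ell}}
\newcommand{\KU}{\mathrm{KU}_{\ell}}
\newcommand{\GLK}{\mathrm{G}_{L/K}}
\newcommand{\uH}{\mathrm{H}}

\begin{document}

\title{Vanishing cycles and their inertia action from singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:X\to S$ be a separated scheme of finite type over an excellent strictly henselian trait with perfect residue field. We do not ask $X$ to be regular, flat or proper. We show that the singularity category of the special fiber, as a module over the convolution category of $s\times_Ss$, determines the two-periodized $\ell$-adic vanishing cohomology of $p$ with the whole action of inertia, wild and unipotent parts included. An integral comparison holds over valuation rings of any finite rank.

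We also compute the $\ell$-adic realization of the relative singularity categories that Beraldo and Pippi proposed for this purpose, and find that their formula fails in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Posing the problem}

\sssec{}
For a function on a smooth complex variety, Efimov \cite{Ef} identified the periodic cyclic homology of matrix factorizations, with its connection, with vanishing cohomology and its monodromy. This paper is about the corresponding statement in \'etale cohomology.

\sssec{}
Let $S=\Spec(\scrO_K)$ be an excellent strictly henselian trait with perfect residue field $k$, closed point $i_S:s\to S$ and inertia group $I_K$. Let $\ell$ be a prime invertible in $k$, and put $\Ql(\beta)=\bigoplus_{j\in\mathbb Z}\Ql(j)[2j]$. For $p:X\to S$ of finite type, we write
$$
\Van(X):=\RG\bigl(X_s,\Phi_p(\Ql(\beta))\bigr)
$$
for the two-periodized vanishing cohomology. Fixed points of complexes are always homotopy fixed points.

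Blanc--Robalo--To\"en--Vezzosi defined an $\ell$-adic realization $\rl_S$ of $S$-linear dg-categories. For $X$ regular, flat and proper, they proved \cite[Theorem 4.39]{BRTV} that
\begin{equation}\label{eq:brtv}
\rl_S\bigl(\Sing(X_s)\bigr)\simeq i_{S*}\Van(X)^{I_K}[-1].
\end{equation}
To\"en--Vezzosi \cite{TV} added K\"unneth formulas, and Pippi \cite{Pi} treated sections of vector bundles. These results also concern invariants of the monodromy. Beraldo and Pippi \cite{BP} raised the following problem.

\begin{quest}\label{q}
Does $\Van(X)$ itself, with its $I_K$-action, arise as the realization of a dg-category?
\end{quest}

\sssec{}
Let $L/K$ be finite Galois with group $\GLK=I_K/I_L$, and put $T=\Spec(\scrO_L)$, $t=s\times_ST$. Beraldo and Pippi consider the kernel $\Sing(X_t\to X_T)$ of the pushforward $\Sing(X_t)\to\Sing(X_T)$. Their first main theorem asserts, for $X$ regular, flat and proper, that
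\begin{equation}\label{eq:bp}
\rl_S\bigl(\Sing(X_t\to X_T)\bigr)\overset{?}{\simeq} i_{S*}\Van(X)^{I_L}[-1].
\end{equation}
Their second asserts that the colimit over $L$ answers Question \ref{q}. Neither assertion holds in general: see Theorem \ref{D} and Proposition \ref{nogo}. We answer the question with different dg-categories, which moreover work for all $X$.

\ssec{Our main results}

\sssec{}
Let $Z$ be finitely presented over a valuation ring of finite rank, with generic fiber $j:Z_\eta\to Z$. The subscript ``tor'' indicates complexes that vanish on $Z_\eta$. We set
$$
\Sing(Z)_\tor:=\Coh(Z)_\tor/\Perf(Z)_\tor,\qquad \Phi(\Lambda):=\coFib(\Lambda\to j_*\Lambda).
$$
Our first theorem uses Thomason's $K(1)$-local K-theory $\Kl=L_{K(1)}\mathbf K$ at the prime $\ell$. It is an integral, $\ell$-adically complete counterpart of $\rl_S$. Its value on a strictly henselian local ring is $\ell$-complete topological K-theory $\KU$, with $\pi_{2b}\KU=\Zl(b)$.

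\begin{mainthm}\label{A}
Let $V$ be a valuation ring of finite rank with separably closed fraction field and $\ell\in V^\times$. For every separated $V$-scheme $Z$ of finite presentation, there is an equivalence
$$
\Kl\bigl(\Sing(Z)_\tor\bigr)\simeq \RG\bigl(Z,\Phi(\KU)\bigr).
$$
It yields a convergent spectral sequence $\uH^a(Z,\Phi(\Zl(b)))\Rightarrow\pi_{2b-a}\Kl(\Sing(Z)_\tor)$ and isomorphisms
$$
\pi_m\Kl\bigl(\Sing(Z)_\tor\bigr)[1/\ell]\simeq\bigoplus_{b\in\mathbb Z}\uH^{2b-m}\bigl(Z,\Phi(\Ql(b))\bigr).
$$
All of these commute with \'etale pullbacks and with automorphisms of the pair $(Z,V)$.
\end{mainthm}

Let $\bar S$ be the normalization of $S$ in a separable closure $\bar K$ of $K$. For $Z=X_{\bar S}$, the theorem recovers the vanishing cohomology of $p$ with its $I_K$-action. Over a henselian base which is not strictly henselian, it recovers the action of the whole absolute Galois group.

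\sssec{}
Next we keep the realization of \cite{BRTV}. Choose a uniformizer $\pi_L$ of $L$, and let $\GLK$ act on $H:=\Spec\scrO_L[\lambda^{\pm1}]$ in such a way that $\varpi:=\lambda\pi_L$ is invariant. Let $H_0=\mathbb G_{m,k}$ be its reduced special fiber. The $\GLK$-equivariant unipotent local systems on $H_0$ correspond to the representations of $I_K$ on which $I_L$ acts unipotently (see \ref{dictionary}).

The \emph{semistable simplices}
$$
\Delta^n_T:=\{x_0x_1\cdots x_n=\varpi\}\subset\bbA^{n+1}_H
$$
form a cosimplicial $H$-scheme with a $\GLK$-action. Using the geometric realization of dg-categories from Lemma \ref{realization}, we define a $\GLK$-equivariant $H$-linear dg-category
$$
\ffV_T(X):=\bigl\|\Sing(X\times_S\Delta^\bullet_T)_\tor\bigr\|.
$$

\begin{mainthm}\label{B}
Let $X$ be any separated $S$-scheme of finite type.
\begin{enumerate}
\item There is a $\GLK$-equivariant equivalence $\rl_S(\ffV_T(X))\simeq i_{S*}\Van(X)^{I_L}$.
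\item The complex $\rl_H(\ffV_T(X))$ is supported on $H_0$. Its $m$-th cohomology sheaf is the equivariant unipotent local system attached to the largest subrepresentation of $\uH^m\Van(X)$ on which $I_L$ acts unipotently.
\end{enumerate}
For $L$ large enough, the representation in \textup{(2)} is all of $\uH^m\Van(X)$, with its full $I_K$-action.
\end{mainthm}

\sssec{}
Both dg-categories are functions of $\Sing(X_s)$, where $X_s$ is the derived special fiber. Let $\sB^+=\Coh(s\times_Ss)$ be the convolution category of \cite{TV}. It acts on $\Sing(X_s)$, and for regular $X$ this action is the usual two-periodic structure.

\begin{mainthm}\label{C}
There are a left $\sB^+$-module $\ffK$ with an $I_K$-action and a $\GLK$-equivariant $H$-linear left $\sB^+$-module $\ffK_T$ such that, for all separated $X$ of finite type over $S$, there are equivariant equivalences
$$
\Sing(X_{\bar S})_\tor\simeq\Sing(X_s)\otimes_{\sB^+}\ffK,\qquad
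\ffV_T(X)\simeq\Sing(X_s)\otimes_{\sB^+}\ffK_T .
$$
In particular, the $\sB^+$-module $\Sing(X_s)$ determines the $I_K$-representations $\uH^{\mathrm{even}}(X_s,\Phi_p\Ql)$ and $\uH^{\mathrm{odd}}(X_s,\Phi_p\Ql)$.
\end{mainthm}

\sssec{}
Finally, we determine the left side of \eqref{eq:bp}. It does not detect wild ramification, and it counts the new tame part infinitely often.

\begin{mainthm}\label{D}
Let $X$ be regular, flat and proper over $S$, and let $L'/K$ be the maximal tame subextension of $L/K$. There is an equivalence of $\Ql(\beta)$-modules
$$
\rl_S\bigl(\Sing(X_t\to X_T)\bigr)\simeq i_{S*}\Bigl(\Van(X)^{I_K}[-1]\ \oplus\bigoplus_{\mu\in k\smallsetminus\{0,1\}}\Van(X)^{I_{L'}}\big/\Van(X)^{I_K}\Bigr).
$$
Consequently, \eqref{eq:bp} holds if and only if $\Van(X)^{I_K}\to\Van(X)^{I_L}$ is an equivalence. It fails for $X=T$ whenever $L\neq K$.
\end{mainthm}

\ssec{Strategy of the proofs}

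\sssec{}
The realization of a singularity category is the cofiber of a map from K-theory with supports to G-theory. For regular $X$, \cite{BRTV} evaluates the G-theory term by d\'evissage. We instead arrange for this term to vanish, and this is why regularity is not needed.

\sssec{}
In Theorem \ref{A}, it vanishes because of the base ring. For smooth $Z$, this phenomenon goes back to Nizio{\l} \cite{Ni}; see also \cite{AMM}. In Theorem \ref{B}, it vanishes because of the shape of the special fiber of $\Delta^\bullet_T$. The generic fiber of $\Delta^\bullet_T$ is the cosimplicial path space of $\Gm$, which Ayoub \cite{Ay} used to construct unipotent nearby cycles; compare Beilinson \cite{Bei}. Theorem \ref{C} rests on an extension of the K\"unneth formula of \cite[\S4.2]{TV} to arbitrary $X$.

\sssec{}
For Theorem \ref{D}, we view $X_t$ as the base locus of a pencil of hypersurfaces, one member of which is $X_T$. Every other member contributes a direct summand to $\Sing(X_t\to X_T)$. This uses Orlov's theorem \cite{Or06,BW} and the idea of support varieties \cite{AB}. That locally free matrix factorizations on a singular scheme can have infinite-dimensional invariants was observed in \cite[\S3.3]{EP} and \cite[\S6]{Ef}.

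\section{Preliminaries}

\ssec{Notations}

\sssec{}
Schemes are quasi-compact and separated, and $\ell$ is invertible on them. Functors and tensor products are derived. For an affine scheme $B$, we let $\dgCat_B$ be the $\infty$-category of small $B$-linear dg-categories up to Morita equivalence. In particular, quotients are idempotent completed. The $\ell$-adic sheaves are ind-constructible, as in \cite{BRTV}, so pushforwards commute with colimits. We write $\Psi_p$ for nearby cycles.

\sssec{}\label{supports}
For a closed subset $F$ of a noetherian scheme $Z$, put $\Sing(Z)_F=\Coh(Z)_F/\Perf(Z)_F$. If $Z$ is finite-dimensional with enough vector bundles, then
$$
\Sing(Z)_F\to\Sing(Z)\to\Sing(Z\smallsetminus F)
$$
is a localization sequence \cite{Ch,Or11}. So $\Sing(Z)_F$ is generated by the complexes that are perfect outside $F$, and it only depends on the intersection of $F$ with the singular locus.

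\ssec{Motivic and \texorpdfstring{$\ell$}{l}-adic realizations}

\sssec{}
Let $B$ be $S$ or $H$. The realization $\rl_B$ is the composite of the motivic realization $\Mv_B$ with a colimit-preserving functor to $\ell$-adic sheaves on $B$. We use the following facts \cite[\S3]{BRTV}.
\begin{enumerate}
\item[(R1)] The functor $\Mv_B$ preserves filtered colimits and takes localization sequences to fiber sequences. The value of $\Mv_B(\sC)$ on a smooth $B$-scheme $U$ is the homotopy K-theory of $\sC\otimes_B\Perf(U)$. These evaluations commute with colimits and jointly detect equivalences.
\item[(R2)] For $f:Z\to B$ of finite type, $\rl_B(\Perf(Z))\simeq f_*\Ql(\beta)$, naturally for pullbacks.
\item[(R3)] For $Z$ of finite type over $B$ and $F\subset Z$ a closed subscheme, the value of $\Mv_B(\Coh(Z)_F)$ on $U$ is the G-theory spectrum $\mathbf G(F\times_BU)$.
\end{enumerate}
Fact (R3) combines the equivalence $\Coh(Z)\otimes_B\Perf(U)\simeq\Coh(Z\times_BU)$ for smooth $U$ \cite[Proposition B.4.1]{Pr} with the theorem of the heart \cite{Bar}, d\'evissage and homotopy invariance \cite{Qu}.

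\ssec{\texorpdfstring{$K(1)$}{K(1)}-local K-theory}

\sssec{}\label{amplitude}
Let $V$ and $Z$ be as in Theorem \ref{A}. Every local ring of $V$ is strictly henselian. Hence the residue fields of $Z$ have bounded transcendence degree over separably closed fields. Since $Z$ also has finite Krull dimension, $Z$ and $Z_\eta$ have finite \'etale $\ell$-cohomological dimension \cite[\S3]{CM}.

For a spectrum $E$, let $\RG(Z,E)$ be the $\ell$-completed \'etale hypercohomology of the constant sheaf. We define
$$
\Theta(E)=\RG(Z,\Phi(E)):=\coFib\bigl(\RG(Z,E)\to\RG(Z_\eta,E)\bigr).
$$
For $E=\Zl$ this is $\ell$-adic vanishing cohomology. The functor $\Theta$ is exact and has finite amplitude: there is a $c$ such that $\pi_m\Theta(E)$ only depends on $\tau_{[m-c,m+c]}E$.

\sssec{}
By Thomason's theorem \cite{Th}, in the generality of \cite[Theorem 1.11]{CM}, $\Kl$ is an \'etale hypersheaf on $Z$. Put $\KU:=\Kl(V)$. By Gabber--Suslin rigidity \cite{Ga,Su}, the map from the constant sheaf $\KU$ to $\Kl$ is an equivalence on stalks modulo $\ell$. So $\Kl(\Perf(Z))\simeq\RG(Z,\KU)$, and likewise for $Z_\eta$. The localization theorem \cite{TT} then gives a natural equivalence
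\begin{equation}\label{eq:thomason}
\Kl\bigl(\Perf(Z)_\tor\bigr)[1]\simeq\Theta(\KU).
\end{equation}
Recall also that $L_{K(1)}$ kills spectra that are bounded above, so $\Kl$ can be computed from connective K-theory.

\ssec{Geometric realization of dg-categories}

The functor $\Mv_B$ need not preserve colimits of simplicial diagrams. We therefore use a cofibrant replacement, in the sense of Ramzi--Sosnilo--Winges \cite{RSW}.

\begin{lem}\label{realization}
There is a semi-cosimplicial object $\sW^\bullet$ of $\dgCat_S$ with the following property. For every semi-simplicial object $\sC_\bullet$ of $\dgCat_B$, the coend $\|\sC_\bullet\|:=\int^{[n]}\sW^n\otimes_S\sC_n$ satisfies
$$
\Mv_B(\|\sC_\bullet\|)\simeq\varinjlim_{[n]}\Mv_B(\sC_n),
$$
naturally in $\sC_\bullet$. The same then holds for $\rl_B$.
\end{lem}

\begin{proof}
We start with two observations from \cite{RSW}. First, a pushout of a fully faithful dg-functor is fully faithful, with the same quotient. Indeed, after Ind-completion the pushout is the pullback along the right adjoints, and the property of having a fully faithful left adjoint is stable under pullback. By (R1), $\Mv_B$ preserves such pushouts.

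Second, every $F:\sA\to\sC$ factors as a fully faithful functor $\sA\to\sC'$ followed by a functor $\sC'\to\sC$ which is inverted by $\Mv_B(-\otimes_S\mathsf D)$ for all $\mathsf D$. Let $\bar\sA\subset\on{Ind}(\sA)$ consist of the countably presented objects. Take for $\sC'$ the category of triples $(a\in\bar\sA,\ c\in\sC,\ c\to Fa)$, with the embedding $a\mapsto(a,Fa,\mathrm{id})$. Then $\bar\sA\to\sC'\to\sC$ is a localization sequence, and $\Mv_B(\bar\sA\otimes_S\mathsf D)=0$ by the Eilenberg swindle.

Now construct $\sW^\bullet$ over the constant diagram $\Perf(S)$ by induction. Put $\sW^0=\Perf(S)$. Given the terms of degree $<n$, let $\partial\sW^n$ be their colimit over the proper faces of $[n]$, and factor $\partial\sW^n\to\Perf(S)$ as above through $\partial\sW^n\hookrightarrow\sW^n$.

The coend is the colimit of its skeleta, and the $n$-th skeleton is obtained by a pushout along the fully faithful functor $\partial\sW^n\otimes\sC_n\to\sW^n\otimes\sC_n$. In turn, $\partial\sW^n\otimes\sC_n$ is obtained by finitely many pushouts of this kind, one for each proper face. So $\Mv_B$ preserves all the colimits involved, and
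$$
\Mv_B(\|\sC_\bullet\|)\xleftarrow{\ \simeq\ }\int^{[n]}\Mv_B(\sW^n\otimes_S\sC_n)\xrightarrow{\ \simeq\ }\varinjlim_{[n]}\Mv_B(\sC_n).
$$
\end{proof}

\section{A K\"unneth formula}

\ssec{The comparison map}

\sssec{}
We identify $\QCoh(s\times_Ss)$ with the category of $(k,k)$-bimodules over $\scrO_K$, with product $\otimes_k$. Its monoidal subcategory $\sB^+$ is generated by the unit $k$. The endomorphism algebra $R$ of the unit has cohomology $k[u]$, with $u$ in degree $2$ \cite[\S4.1]{TV}.

For an $S$-scheme $X$, the objects of $\QCoh(X_s)$ are the $k$-modules in $\QCoh(X)$. So $\sB^+$ acts on this category from either side. As $\sB^+$ is generated by its unit, the action preserves every thick subcategory. In particular, $\sB^+$ acts on $\Perf(X_s)$, $\Coh(X_s)$ and $\Sing(X_s)$.

\sssec{}
Let $X$ and $Y$ be of finite type over $S$, with $Y$ flat. For $M\in\QCoh(X_s)$ and $N\in\QCoh(Y_s)$, let $M\otimes_kN$ be the pushforward to $X\times_SY$ of their external product over $s$. This operation is $\sB^+$-balanced, by associativity of relative tensor products \cite[\S4.4]{Lu}.

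A tensor product over $\sB^+$ is generated by pairs of objects, and its mapping complexes are the tensor products over $R$ of the mapping complexes. This follows from the bar construction, since $\sB^+$ is generated by its unit. Thus the effect of $\otimes_k$ on mapping complexes is a natural map
$$
\varphi:\Hom(M,M')\otimes_R\Hom(N,N')\longrightarrow\Hom_{X\times_SY}(M\otimes_kN,M'\otimes_kN').
$$

\begin{lem}\label{ff}
The map $\varphi$ is an equivalence when $M,M',N,N'$ are bounded and coherent.
\end{lem}

\begin{proof}
Both sides satisfy Mayer--Vietoris in $X$ and in $Y$, so we may assume that these are affine.

Fix $M',N,N'$. There is a $c$ such that both sides lie in degrees $\ge m-c$ whenever $M$ lies in degrees $\le-m$. For the left side, use the Tor spectral sequence over $k[u]$, which has global dimension one. For every $m$, there is a map from a perfect complex to $M$ whose cone lies in degrees $\le -m$. So we may assume that $M$ is perfect, and then that $M=\mathcal O_{X_s}$. In the same way, we may assume $N=\mathcal O_{Y_s}$.

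Now $M$ and $N$ are pulled back from $s$. By adjunction, $\varphi$ becomes the corresponding map for $X=Y=S$, namely
$$
\varphi_0:E\otimes_RE'\longrightarrow\Hom_{\scrO_K}(k,E\otimes_kE'),\qquad E=\RG(X_s,M'),\quad E'=\RG(Y_s,N').
$$
Both sides of $\varphi_0$ commute with shifts and direct sums of the $k$-complexes $E$ and $E'$. It is therefore enough to treat $E=E'=k$.

This case of $\varphi_0$ is also the map $\varphi$ for $X=s$, $Y=S$, $M=\mathcal O_{s\times_Ss}$ and $M'=N=N'=k$. For these $X$ and $Y$, the functor $\otimes_k$ is the unit equivalence $\sB^+\otimes_{\sB^+}\Perf(s)\simeq\Perf(s)$. Hence $\varphi_0$ is an equivalence.
\end{proof}

\ssec{Singularity categories of products}

\begin{prop}\label{kunneth}
Let $X$ and $Y$ be of finite type over $S$. Assume that $Y$ is regular and flat, and that the reduced irreducible components of $Y_s$ are smooth over $k$. Then
$$
\Sing(X_s)\otimes_{\sB^+}\Coh(Y_s)\simeq\Sing(X\times_SY)_\tor,
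$$
compatibly with the action of $\Perf(Y)$ and with pullbacks along morphisms between such $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{ff}, $\otimes_k$ embeds $\Coh(X_s)\otimes_{\sB^+}\Coh(Y_s)$ in $\Coh(X\times_SY)_\tor$. The target is generated by coherent sheaves on the schemes $(X_s)_{\mathrm{red}}\times_kD$, where $D$ runs through the reduced components of $Y_s$. As $D$ is smooth, such sheaves are generated by external products. So the embedding is an equivalence.

The category $\Perf(X_s)$ is generated by the restrictions of objects $P\in\Perf(X)$, and $P|_{X_s}\otimes_kN$ is the external product over $S$ of $P$ with the pushforward of $N$ to $Y$. These pushforwards generate $\Coh(Y)_\tor=\Perf(Y)_\tor$. Hence the image of $\Perf(X_s)\otimes_{\sB^+}\Coh(Y_s)$ generates $\Perf(X\times_SY)_\tor$. Since tensor products commute with quotients, we obtain the equivalence.

A morphism between regular flat $S$-schemes has finite Tor-dimension, and so does its base change to $X$. Pullback along it thus preserves bounded coherent complexes. The compatibilities follow from those of $\otimes_k$.
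\end{proof}

\section{Two vanishing results in G-theory}

\ssec{Over a valuation ring}

\begin{prop}\label{vanish1}
For $V$ and $Z$ as in Theorem \ref{A}, we have $\Kl(\Coh(Z)_\tor)=0$.
\end{prop}

\begin{proof}
Denote this spectrum by $g(Z)$. Finitely presented $V$-algebras are coherent, and smooth ones have finite weak dimension \cite[\S2]{AMM}. By the theorem of the heart, $g(Z)$ is the $K(1)$-local K-theory of the abelian category of coherent sheaves on $Z$ that vanish on $Z_\eta$. For a finitely presented closed subscheme $Z'\subset Z$, Quillen's localization and d\'evissage theorems thus give a fiber sequence
\begin{equation}\label{eq:gloc}
g(Z')\to g(Z)\to g(Z\smallsetminus Z').
\end{equation}

Suppose first that $Z$ is smooth over $V$. Then $\Coh(Z)=\Perf(Z)$, so $g(Z)[1]\simeq\Theta(\KU)$ by \eqref{eq:thomason}. On $\Spec V$ we have $j_*\mathbb Z/\ell=\mathbb Z/\ell$, because all local rings are strictly henselian with separably closed fraction field. By smooth base change, the same holds on $Z$. So $\Theta(\Zl)=0$, and $\Theta(\KU)=0$ by finite amplitude.

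If $Z$ is affine, embed it in $\bbA^N_V$. Both $\bbA^N_V$ and $\bbA^N_V\smallsetminus Z$ are smooth, so $g(Z)=0$ by \eqref{eq:gloc}. In general, cover $Z$ by $r$ affine opens. The complement of the first one underlies a finitely presented closed subscheme, which is covered by $r-1$ affine opens. We conclude by \eqref{eq:gloc} and induction on $r$.
\end{proof}

\ssec{Semistable simplices}

\sssec{}\label{extra}
The schemes $\bbA^{n+1}$ form a cosimplicial scheme: cofaces insert a coordinate equal to $1$, and codegeneracies multiply two adjacent coordinates. These maps preserve the function $x_0\cdots x_n$. They therefore restrict to $\Gm^{\bullet+1}$, to $\Delta_T^\bullet$, and to $D^\bullet$, where $D^n:=\{x_0\cdots x_n=0\}\subset\bbA^{n+1}_k$.

The cosimplicial scheme $\Gm^{\bullet+1}$ is coaugmented by the point $1$, and forgetting $x_0$ is an extra codegeneracy. So a contravariant functor takes $\Gm^{\bullet+1}$ to a split resolution of its value on the point.

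\sssec{}
Each $\Delta^n_T$ is regular and flat over $S$, with reduced special fiber $H_0\times D^n$. It thus satisfies the hypotheses of Proposition \ref{kunneth}. The group $\GLK$ acts on it and fixes the $x_i$. Put $Z_n:=X\times_S\Delta^n_T$. Pullback makes $\Perf(Z_\bullet)_\tor$, $\Coh(Z_\bullet)_\tor$ and $\Sing(Z_\bullet)_\tor$ into simplicial $\GLK$-equivariant $H$-linear dg-categories. By definition, $\ffV_T(X)=\|\Sing(Z_\bullet)_\tor\|$.

\begin{prop}\label{vanish2}
For $B=S$ or $H$, we have $\varinjlim_{[n]}\Mv_B(\Coh(Z_n)_\tor)=0$.
\end{prop}

\begin{proof}
Evaluate on a smooth $B$-scheme. By (R3) we obtain a simplicial spectrum with terms $\mathbf G(Y\times D^n)$, where the $k$-scheme $Y$ does not depend on $n$. The face $\{x_i=1\}$ is a Cartier divisor in $Z_n$, in $Y\times D^n$ and in $Y\times\bbA^{n+1}$. By base change, the face maps are therefore the pullbacks along $D^{n-1}\to D^n$, and they commute with the localization sequences of $Y\times D^n\subset Y\times\bbA^{n+1}$.

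Homotopy invariance and restriction to $(1,\dots,1)$ break these sequences into short exact sequences
$$
0\to\mathbf G_{q+1}(Y)\to\mathbf G_{q+1}(Y\times\Gm^{n+1})\to\mathbf G_q(Y\times D^n)\to0 .
$$
View them as a short exact sequence of complexes, with the alternating sum of the faces as differential. The first map is a quasi-isomorphism by \ref{extra}. So the third complex is acyclic for all $q$. This is the vanishing of the $E^2$-page of the spectral sequence of the skeletal filtration, so the colimit is zero.
\end{proof}

\section{The main theorems}

\ssec{Proof of Theorem \ref{A}}

By Proposition \ref{vanish1}, the boundary map
$$
\Kl(\Sing(Z)_\tor)\to\Kl(\Perf(Z)_\tor)[1]
$$
is an equivalence. Its target is $\Theta(\KU)$ by \eqref{eq:thomason}. The Postnikov filtration of $\KU$ gives the spectral sequence. By finite amplitude it converges, with a finite filtration in each degree.

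Let $\mathbb S$ be the $\ell$-complete sphere spectrum. Its higher homotopy groups are finite, so finite amplitude implies $\Theta(\mathbb S)[1/\ell]\simeq\Theta(\Zl)[1/\ell]$. An element of $\Zl(b)=\pi_{2b}\KU$ is a map $\mathbb S[2b]\to\tau_{\ge2b}\KU$. Applying $\Theta$, we get canonical maps
$$
\uH^{2b-m}\bigl(Z,\Phi(\Ql(b))\bigr)=\Zl(b)\otimes_{\Zl}\pi_{m-2b}\Theta(\mathbb S)[1/\ell]\longrightarrow\pi_m\Theta(\tau_{\ge2b}\KU)[1/\ell].
$$
Each is a section of the map induced by $\tau_{\ge2b}\KU\to\Zl(b)[2b]$. So after inverting $\ell$ the spectral sequence degenerates, and these maps split the filtration. No choices were made, and every step commutes with \'etale pullbacks and with automorphisms of $(Z,V)$. \qed

\ssec{The cohomology of the simplices}

\begin{lem}\label{acyclic}
Let $Y$ be of finite type over $S$, let $a\in\mathcal O(Y)$, and let $q:Y_n=\{x_0\cdots x_n=a\}\subset\bbA^{n+1}_Y\to Y$ be the projection. Then $\Ql\to q_*\Ql$ is an equivalence over $\{a=0\}$.
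\end{lem}

\begin{proof}
For $n=0$, the map $q$ is an isomorphism. For $n=1$, the scheme $Y_1$ is the complement, in the projective conic $x_0x_1=aw^2$, of two disjoint sections lying in the smooth locus. By relative purity and proper base change, $q_*\Ql$ commutes with base change. Over $\{a=0\}$, the fibers are two affine lines meeting in a point, and these are acyclic.

For $n\ge2$, factor $q$ as $Y_n\xrightarrow{q'}Y_1\xrightarrow{q''}Y$, where $q'(x)=(x_0,y)$ with $y=x_1\cdots x_n$. By induction, applied to $(Y_1,y)$, the cofiber of $\Ql\to q'_*\Ql$ vanishes on $\{y=0\}$. Over $\{y\ne0\}$, the map $q'$ is a trivial $\Gm^{n-1}$-bundle. The cofiber is thus a sum of shifts and twists of the sheaf $\mathcal F=\ker(\mathbb Q_{\ell,Y_1}\to\mathbb Q_{\ell,\{y=0\}})$. As $\{y=0\}=\{a=0\}\times\bbA^1$, the case $n=1$ shows that $q''_*\mathcal F$ vanishes over $\{a=0\}$. A second use of the case $n=1$ finishes the proof.
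\end{proof}

\sssec{}
Unipotent local systems on $\mathbb G_{m,S}$, or on $\mathbb G_{m,k}$, are the same as unipotent representations of $\Zl(1)$. Let $P$ be the space of polynomial functions $\Zl(1)\to\Ql$, with action $(\gamma f)(a)=f(a-\gamma)$. It is a union of unipotent representations, and $P^{\Zl(1)}\simeq\Ql$.

Let $m_n:\mathbb G_{m,S}^{n+1}\to\mathbb G_{m,S}$ be the product map, and put $\ccL:=\varinjlim_{[n]}m_{n*}\Ql$. The next lemma is the $\ell$-adic form of a computation in \cite[\S3.6]{Ay}.

\begin{lem}\label{log}
The complex $\ccL$ is the ind-local system attached to $P$, placed in degree $0$.
\end{lem}

\begin{proof}
The map $m_n$ is a trivial $\Gm^n$-bundle, so $\mathrm R^qm_{n*}\Ql$ is constant of rank $\binom nq$. By the Dold--Kan correspondence, a simplicial vector space of dimension $\binom nq$ in each degree $n$ has a normalized complex of dimension one, placed in degree $q$. The canonical filtration of $m_{\bullet*}\Ql$ therefore induces an exhaustive filtration of $\ccL$, indexed by $q\geq 0$, whose graded pieces are constant sheaves of rank one in degree $0$.

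So $\ccL$ corresponds to an infinite-dimensional vector space with a locally nilpotent monodromy logarithm $N$. By \ref{extra}, the pushforward of $\ccL$ to $S$ is $\Ql$. Thus $\ker N$ has dimension one, and $N$ is a single infinite Jordan block, as it is on $P$.
\end{proof}

\ssec{The action of inertia}

\sssec{}\label{dictionary}
The generic fiber of $H$ is $\Spec L[\varpi^{\pm1}]$. The Galois group of $\bar K[\varpi^{\pm1/\ell^\infty}]$ over $K[\varpi^{\pm1}]$ is $\Pi:=I_K\times\Zl(1)$. Let $t_\ell:I_L\to\Zl(1)$ be the tame character of $L$, given by the action on the $\ell$-power roots of $\pi_L$. It is surjective and invariant under conjugation by $I_K$, and its kernel has order prime to $\ell$. Hence
$$
J:=\{(g,t_\ell(g)):g\in I_L\}
$$
is a normal subgroup of $\Pi$. Its ring of invariants is $L[\lambda^{\pm1/\ell^\infty}]$.

So $\Pi/J$ is the group of automorphisms of $\Spec\scrO_L[\lambda^{\pm1/\ell^\infty}]$ that lift the action of some element of $\GLK$ on $H$. Equivariant unipotent local systems on $H_0$ are therefore the representations of $\Pi/J$ on which $\Zl(1)$ acts unipotently. The map $g\mapsto(g,0)$ identifies $I_K/\ker(t_\ell)$ with $\Pi/J$. This is the correspondence used in Theorem \ref{B}.

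We let $\Pi$ act on $P$ through $\Zl(1)$, and on representations of $I_K$ through the first factor.

\begin{lem}\label{unip}
Let $W$ be a finite-dimensional continuous $\Ql$-representation of $I_K$, and let $W^{\mathrm{un}}$ be the largest subrepresentation on which $I_L$ acts unipotently. Then $\uH^i(J,W\otimes P)=0$ for $i>0$, and $f\mapsto f(0)$ is an $I_K$-equivariant isomorphism $\uH^0(J,W\otimes P)\simeq W^{\mathrm{un}}$.
\end{lem}

\begin{proof}
Taking invariants under $\ker(t_\ell)$ is exact, so we may assume that $I_L$ acts through $\Zl(1)$. Let $\gamma$ be a topological generator. The cohomology is computed by $\gamma-1$ acting diagonally on $W\otimes P$. Write $W=W^{\mathrm{un}}\oplus W'$ with $\gamma-1$ invertible on $W'$. Then $\gamma-1$ is invertible on $W'\otimes P$.

On $W^{\mathrm{un}}\otimes P$, the substitution $f\mapsto(a\mapsto a^{-1}\cdot f(a))$ is a bijection, because the action on $W^{\mathrm{un}}$ is polynomial. It preserves $f(0)$ and turns the diagonal action into translation. For translation, $\gamma-1$ is surjective and its kernel consists of the constants. Finally, $(g,0)\in\Pi$ sends $f$ to $g\circ f$, which gives equivariance.
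\end{proof}

\ssec{Proof of Theorem \ref{B}}

Put $X_H=X\times_SH$. Let $f:X_H\to H$ and $q_n:Z_n\to X_H$ be the projections, and let $i$ and $j$ be the inclusions of the special and generic fibers of $X_H$. By Lemma \ref{realization}, Proposition \ref{vanish2} and (R2),
\begin{equation}\label{eq:V}
\rl_H(\ffV_T(X))\simeq\varinjlim_{[n]}\rl_H\bigl(\Perf(Z_n)_\tor\bigr)[1]\simeq f_*\varinjlim_{[n]}\coFib\bigl(q_{n*}\Ql\to j_*j^*q_{n*}\Ql\bigr)(\beta).
\end{equation}
The same argument with $B=S$ shows that $\rl_S(\ffV_T(X))$ is the pushforward of \eqref{eq:V} to $S$. These equivalences are natural, hence $\GLK$-equivariant.

The cofibers in \eqref{eq:V} are supported on the special fiber, so we apply $i^*$. By Lemma \ref{acyclic}, $i^*q_{n*}\Ql\simeq\Ql$. On the generic fiber, $q_\bullet$ is the pullback along $\varpi$ of the trivial bundles $m_\bullet$. Therefore $\varinjlim j^*q_{n*}\Ql\simeq\varpi^*\ccL$, and the colimit in \eqref{eq:V} is
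\begin{equation}\label{eq:cof}
i_*\coFib\bigl(\Ql\to i^*j_*\varpi^*\ccL\bigr).
\end{equation}

The functor $i^*j_*$ is the composite of nearby cycles over $T$ with fixed points under inertia. By Lemma \ref{log}, $\varpi^*\ccL$ is the sheaf attached to the $\Pi$-module $P$. Over $\bar K$ it is isomorphic to $\lambda^*\ccL$, which extends to an ind-local system on the smooth $T$-scheme $H$. By smooth base change, its nearby cycles on $X_s\times H_0$ are $\Psi_p(\Ql)\boxtimes\lambda^*\ccL$.

On the cover of $H_0$ given by the $\ell$-power roots of $\lambda$, this complex is $\Psi_p(\Ql)\otimes P$ with its natural $\Pi$-action. The inertia group of $T$ acts through the subgroup that fixes this cover, which is $J$. So $i^*j_*\varpi^*\ccL$ is the equivariant complex attached to $(\Psi_p(\Ql)\otimes P)^J$.

By Lemma \ref{unip}, the inclusion of the constants gives $\Ql\simeq(\Ql\otimes P)^J$. The map in \eqref{eq:cof} is the unit, so it is induced by the specialization map $\Ql\to\Psi_p(\Ql)$. Its cofiber is therefore attached to $(\Phi_p(\Ql)\otimes P)^J$. Pushing forward to $H_0$ by the K\"unneth formula over $k$, we find that $\rl_H(\ffV_T(X))$ is the equivariant complex on $H_0$ attached to the $\Pi/J$-module
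$$
(\Van(X)\otimes P)^J .
$$
Each $\uH^m\Van(X)$ is finite-dimensional, so Lemma \ref{unip} gives (2). For (1), cohomology on $H_0$ amounts to fixed points under $(I_L\times\Zl(1))/J$, and
$$
(\Van(X)\otimes P)^{I_L\times\Zl(1)}\simeq\bigl(\Van(X)\otimes P^{\Zl(1)}\bigr)^{I_L}\simeq\Van(X)^{I_L}.
$$

The last assertion is the local monodromy theorem: an open subgroup of $I_K$ acts unipotently on $\uH^*(X_s,\Psi_p\Ql)$, and hence on $\uH^*\Van(X)$. For arbitrary $X$, this theorem follows from the semistable case by alterations \cite{dJ} and cohomological descent; compare \cite[\S1.3]{HZ}. \qed

\ssec{Proof of Theorem \ref{C}}

Put
$$
\ffK:=\varinjlim_L\Coh(s\times_S\Spec\scrO_L),\qquad\ffK_T:=\bigl\|\Coh(s\times_S\Delta_T^\bullet)\bigr\|.
$$
The scheme $X_{\bar S}$ is the limit of the $X_T$ along faithfully flat affine maps. Coherent sheaves descend to a finite level, and their Ext groups commute with flat base change. So $\Sing(X_{\bar S})_\tor\simeq\varinjlim_L\Sing(X_T)_\tor$.

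Now apply Proposition \ref{kunneth} to $Y=T$ and to $Y=\Delta^n_T$. The functor $\Sing(X_s)\otimes_{\sB^+}-$ commutes with colimits and with $\sW^n\otimes_S-$, which gives both equivalences. They are equivariant by naturality in $Y$. The last assertion follows from Theorem \ref{A}, or from Theorem \ref{B}. \qed

\ssec{Why a completion or a parameter is needed}

Theorem \ref{A} uses a completed realization, and Theorem \ref{B} uses the base $H$. One cannot do without both while keeping the notion of continuous action used in \cite{BP}.

\begin{prop}\label{nogo}
There is a regular, flat and proper $X$ with the following property. If $\sC$ is a filtered colimit of $S$-linear dg-categories on which $I_K$ acts compatibly through finite quotients, then $\rl_S(\sC)$ is not equivariantly equivalent to any shift of $i_{S*}\Van(X)$.
\end{prop}

\begin{proof}
By (R1), every cohomology class of $i_S^*\rl_S(\sC)$ has an open stabilizer. It is enough to find $X$ such that the monodromy logarithm $N$ is nonzero on $\uH^*\Van(X)$.

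Let $E/K$ be an elliptic curve with multiplicative reduction. Blowing up the double points of the square of its regular semistable model gives a regular proper model $X$ of $E\times E$. We have $N^2\ne0$ on $\uH^1(E_{\bar K})^{\otimes2}\subset\uH^2(X_{\bar K})$. The kernel of $\uH^2(X_{\bar K})\to\uH^2(X_s,\Phi_p\Ql)$ comes from $\uH^2(X_s)$, so $N$ kills it. Hence $N$ is nonzero on the image.
\end{proof}

\section{The relative singularity category}

In this section $X$ is regular, flat and proper over $S$. Put $e=[L:K]$ and $e'=[L':K]$. All realizations below are supported on $s$, and we omit $i_{S*}$.

\ssec{A pencil of hypersurfaces}

\sssec{}
Write $\scrO_L=\scrO_K[z]/(z^e-\pi w(z))$ with an Eisenstein polynomial, choosing the uniformizer $\pi$ of $K$ so that $w(0)=1$. In the regular scheme $W=X\times\bbA^1_z$, the subscheme $X_t$ is cut out by the regular sequence $(\pi,z^e)$. Consider
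$$
Z:=\{bz^e=a\pi\}\subset W\times\bbP^1,\qquad\mu=a/b .
$$
Outside $X_t\times\bbP^1$, the scheme $Z$ is isomorphic to $W\smallsetminus X_t$, so it is regular there. For $\mu\in\bbP^1(k)$, let $F_\mu\subset Z$ be the closed subset $X_t\times\{\mu\}$.

Let $\Xi:\Coh(X_t)\to\Coh(Z)$ be pullback to $X_t\times\bbP^1$ followed by pushforward. Orlov's theorem \cite[Theorem 2.1]{Or06}, in the generality of \cite[Appendix A]{BW}, says that $\Xi$ induces an equivalence $\Sing(X_t)\simeq\Sing(Z)$.

\begin{prop}\label{decomp}
The functor $\Xi$ induces an equivalence
$$
\Sing(X_t\to X_T)\simeq\bigoplus_{\mu\in\bbP^1(k)\smallsetminus\{1\}}\Sing(Z)_{F_\mu}.
$$
\end{prop}

\begin{proof}
Let $\sigma:W\to W\times\bbP^1$ be the section $\mu=w(z)$. The derived pullbacks of $Z$ and of $X_t\times\bbP^1$ along $\sigma$ are $X_T$ and $X_t$. By base change, $\sigma^*\Xi(M)$ is the pushforward of $M$ to $X_T$.

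A bounded coherent complex is perfect at a point if and only if its derived fiber there is bounded. Since $\sigma$ maps $X_t$ onto $F_1$, the pushforward of $M$ to $X_T$ is perfect if and only if $\Xi(M)$ is perfect along $F_1$.

The locus where $\Xi(M)$ is not perfect is closed in $X_t\times\bbP^1$. As $X_t$ is proper, its image in $\bbP^1_k$ is closed. So this locus misses $F_1$ if and only if it lies in finitely many $F_\mu$ with $\mu\neq1$. The $F_\mu$ are disjoint, and we conclude by \ref{supports}.
\end{proof}

\ssec{Proof of Theorem \ref{D}}

Put $\rho_\mu=\rl_S(\Sing(Z)_{F_\mu})$. For $U=\Gm$, $\bbA^1$ or $\bbP^1$, let $Z_U\subset Z$ be the preimage of $U$, and put $\rho(U)=\rl_S(\Sing(Z_U))$. By \ref{supports}, there are fiber sequences
\begin{equation}\label{eq:rho}
\rho_0\to\rho(\bbA^1)\to\rho(\Gm),\qquad\rho_\infty\to\rho(\bbP^1)\to\rho(\bbA^1).
\end{equation}

\sssec*{Step 1}
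The map $v:Z_{\bbA^1}=\{z^e=\mu\pi\}\to X\times\bbA^1_\mu$ is finite and free of rank $e$. It is an isomorphism on reduced special fibers. Put $\ccN=v_*\Ql/\Ql$.

Let $U$ be $\Gm$ or $\bbA^1$, and let $F\subset X_s\times U$ be closed. Consider
$$
\Perf(X\times U)_F\xrightarrow{v^*}\Perf(Z_U)_F\longrightarrow\Coh(Z_U)_F\xrightarrow{v_*}\Coh(X\times U)_F=\Perf(X\times U)_F .
$$
On realizations, the last arrow is an equivalence by (R3), and the composite is multiplication by $e$. The cofiber of the middle arrow is therefore the shifted cofiber of the first. By (R2), this reads
\begin{equation}\label{eq:N}
\rl_S\bigl(\Sing(Z_U)_F\bigr)\simeq\RG_F(X\times U,\ccN)(\beta)[1].
\end{equation}
The homotopy $(\tau;z,\mu)\mapsto(\tau z,\tau^e\mu)$ contracts both $Z_{\bbA^1}$ and $X\times\bbA^1$ onto $X$. So $\ccN$ has no cohomology on $X\times\bbA^1$, nor on its generic fiber. Taking $F=X_s\times\bbA^1$ in \eqref{eq:N} gives $\rho(\bbA^1)=0$.

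\sssec*{Step 2}
We now work on $X\times\Gm$, with special and generic fibers $i$ and $j$. Since $i^*\ccN=0$, we have
$$
i^!\ccN[1]\simeq i^*j_*j^*\ccN\simeq\Psi(\ccN)^{I_K}.
$$
Define $\ccN'$ in the same way from the cover $y^{e'}=\mu\pi$. Setting $y=z^{e/e'}$ gives a map $\ccN'\to\ccN$. We claim that it induces an equivalence on nearby cycles.

This can be checked over an algebraic closure of $K$, where we may rescale $z$ by an $e$-th root of $\pi$. The two covers then become the power maps $[e]$ and $[e']$ of $X\times\Gm$, which extend to finite maps of the integral model. By finite and smooth base change, the nearby cycles of their direct images are $\Psi_p(\Ql)\boxtimes[e]_*\Ql$ and $\Psi_p(\Ql)\boxtimes[e']_*\Ql$. These agree, since $[e/e']$ is a universal homeomorphism of $\mathbb G_{m,k}$. This proves the claim.

\sssec*{Step 3}
A $\Ql(\beta)$-module on $s$ is determined by the dimensions of its cohomology groups, so we may adjoin roots of unity to the coefficients. On the generic fiber, $\ccN'$ is then $\bigoplus_{\chi\ne1}\chi\boxtimes\ccL_\chi$. Here $\chi$ runs through the nontrivial characters of $\on{Gal}(L'/K)$, and $\ccL_\chi$ is the corresponding Kummer local system on $\mathbb G_{m,S}$. By Step 2,
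$$
i^!\ccN[1]\simeq\bigoplus_{\chi\ne1}(\Psi_p(\Ql)\otimes\chi)^{I_K}\boxtimes\ccL_\chi .
$$
We may replace $\Psi_p$ by $\Phi_p$ here, because $\chi^{I_K}=0$. Since $\RG(\mathbb G_{m,k},\ccL_\chi)=0$, formula \eqref{eq:N} gives $\rho(\Gm)=0$. For $\mu\in k^\times$, the same formula and purity at the point $\mu$ give
$$
\rho_\mu\simeq\bigoplus_{\chi\ne1}(\Van(X)\otimes\chi)^{I_K}(-1)[-2]\simeq\Van(X)^{I_{L'}}\big/\Van(X)^{I_K}.
$$

\sssec*{Step 4}
By \eqref{eq:rho}, $\rho_0=0$ and $\rho_\infty\simeq\rho(\bbP^1)\simeq\rl_S(\Sing(X_t))$. Pushforward along $X_t\to X_s$ induces an equivalence on the realizations of $\Coh$, by (R3). It also does so for $\Perf$: pullback is an equivalence by (R2), and the composite of the two is multiplication by $e$. Using \eqref{eq:brtv}, we get
$$
\rho_\infty\simeq\rl_S(\Sing(X_s))\simeq\Van(X)^{I_K}[-1].
$$
Proposition \ref{decomp} and (R1) now give the formula of the theorem.

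\sssec*{Step 5}
The maps $\Van(X)^{I_K}\to\Van(X)^{I_{L'}}\to\Van(X)^{I_L}$ are split injections of complexes with finite-dimensional cohomology groups. If the first is not an equivalence, the left side of \eqref{eq:bp} has an infinite-dimensional cohomology group, because $k$ is infinite. Otherwise the left side is $\Van(X)^{I_K}[-1]$, and the criterion follows by comparing dimensions.

For $X=T$ we have $\Van(X)=(\Ql[\GLK]/\Ql)(\beta)$. If $L\ne K$, then $\Van(X)^{I_K}=0$ and $\Van(X)^{I_L}\ne0$. \qed

\begin{rem}
The extra summands can be seen by hand. Let $\scrO_K=k[[\pi]]$ with $\on{char}k\ne2$, and let $X=T$ with $e=2$. Then $X_T=\{x^2=z^2=\pi\}$. For every $c\in k\smallsetminus\{\pm1\}$, the identity
$$
(z-cx)(z+cx)=(1-c^2)\pi
$$
defines a matrix factorization of $\pi$ on $X_T$. Its cokernel is a nonzero object of the summand $\mu=c^2$.
\end{rem}

\begin{rem}
The proof of \eqref{eq:bp} in \cite{BP} relies on the assertion that $\Sing(X_T)$ is the quotient of $\Sing(X_t)$ by $\Sing(X_t\to X_T)$. By Proposition \ref{decomp}, this quotient is the localization of $\Sing(Z)$ to neighborhoods of $F_1$, whereas $\Sing(X_T)$ belongs to the single slice $\sigma$. The assertion is deduced from an equivalence claimed in \cite[\S3.2]{BP}, where one of the two composites with the proposed inverse is compared with the identity on objects only.
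\end{rem}

\end{document}
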